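# Vietoris–Rips thickenings: homotopy type for all metric spaces, and reconstruction up to the optimal scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the open Vietoris–Rips thickening of every metric space is an absolute neighbourhood retract (ANR) and is homotopy equivalent to the Vietoris–Rips complex. We then prove the theorems of Hausmann and Latschev, for thickenings and for complexes, up to the optimal scale. For a complete Riemannian $n$-manifold with $\sec\le\kappa$ and injectivity radius at least $\iota$, this scale is
$$\min\Big\{\tfrac23\,\iota,\ \tfrac1{\sqrt\kappa}\arccos\big(-\tfrac1{n+1}\big)\Big\}.$$
The reconstruction theorems also hold for singular spaces with an upper curvature bound, without local compactness.

## 1. Introduction

For a metric space $Z$, let $P(Z)$ be the space of finitely supported probability measures on $Z$, with the 1-Wasserstein metric $W$. We identify $z\in Z$ with the Dirac mass at $z$. For a simplicial complex $K$ with vertices in $Z$, the *metric thickening* is
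$$K^m=\{\mu\in P(Z):\operatorname{supp}\mu\in K\}.$$
There is a natural continuous bijection $j\colon|K|\to K^m$.

The complexes $\mathrm{VR}_<(Z;r)$ and $\mathrm{VR}_\le(Z;r)$ consist of the finite sets of diameter $<r$ and $\le r$, respectively. The *Vietoris complex* of a cover consists of the finite sets contained in some member of the cover. Thus $\mathrm{VR}_<(Z;r)$ is the Vietoris complex of the cover by open sets of diameter $<r$. Put
$$\zeta_n=\arccos\big(-\tfrac1{n+1}\big)\quad(n\ge0),\qquad\zeta_\infty=\pi/2 .$$

The Main Theorem of Adamaszek, Adams and Frick [AAF] makes two assertions about homotopy type.

- Part (3): $\mathrm{VR}^m(Z;r)\simeq|\mathrm{VR}(Z;r)|$ if $Z$ is discrete.
- Part (4): $\mathrm{VR}^m(M;r)\simeq M$ if $M$ is a complete Riemannian manifold with two-sided curvature bounds and $r$ is small. Their proof needs $r$ below both the convexity radius and $\pi/(4\sqrt\kappa)$, where $\kappa$ is the upper curvature bound.

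### Best previous results

**On part (3).** Whether $\mathrm{VR}^m_<(Z;r)\simeq|\mathrm{VR}_<(Z;r)|$ for every $Z$ is asked in [AAF, Remark 3.3]. Improving on [AFV], Gillespie [G] proved that $j$ is a *weak* homotopy equivalence for Vietoris complexes of uniformly bounded open covers. Adams, Karassev and Virk [AKV] proved that the thickening is an ANR, and that $j$ is a homotopy equivalence, if in addition $Z$ is *finite-dimensional and Polish*. They record the general case as open.

**On part (4).** Hausmann's theorem [H] gives $|\mathrm{VR}_<(M;r)|\simeq M$ below the convexity radius. Latschev [L] extended it, at small scales, to spaces Gromov–Hausdorff close to $M$. Quantitative and singular versions are due to Majhi [Ma], Komendarczyk–Majhi–Tran [KMT] and Oudot–Waas [OW]. In terms of $\kappa$ and the injectivity radius $\iota$, the best of these reach the scale
$$\min\{\iota/2,\ \pi/(2\sqrt\kappa)\}.\tag{1}$$

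Larger scales are known for particular spaces. Examples are the unit sphere $S^n$, where Lim, Mémoli and Okutan reach $\zeta_n$ [LMO, Theorem 7.1], and real projective spaces [AHP]. For closed manifolds, Mémoli and Wang [MW] extend Hausmann's theorem up to the first critical value of the diameter function. They bound this value below by the convexity radius, and compute it for round spheres.

Latschev's theorem for thickenings of arbitrary nearby spaces is Conjecture 6.9 of [AAF]. It is proved in [AKV] for finite-dimensional Polish spaces.

### New results

**Theorem A.** *Let $K$ be the Vietoris complex of any open cover of any metric space $Z$. Then $K^m$ is an ANR, and $j\colon|K|\to K^m$ is a homotopy equivalence. In particular, $\mathrm{VR}^m_<(Z;r)\simeq|\mathrm{VR}_<(Z;r)|$ for all $Z$ and all $r>0$.*

The last assertion is false for $\mathrm{VR}_\le$ [AAF, Remark 3.3].

Let $\kappa\ge0$ and $R\sqrt\kappa\le2\pi/3$. Call a complete metric space *CAT($\kappa$) at scale $R$* if points at distance $<R$ are joined by a geodesic, and every geodesic triangle with all sides $<R$ satisfies the CAT($\kappa$) inequality.

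Such a space $X$ is locally CAT($\kappa$), so its completed spaces of directions $\Sigma_pX$ are complete CAT(1) spaces [BH, II.3.19]. We use Kleiner's geometric dimension [Kl]: $\dim X\le0$ means that $X$ is discrete, and $\dim X\le n$ means that $\dim\Sigma_pX\le n-1$ for all $p$. The condition $\dim X\le\infty$ is vacuous.

**Theorem B.** *Let $1\le n\le\infty$, $\kappa\ge 0$ and $0<R<\infty$, with $R\sqrt\kappa\le\zeta_n$. Let $X$ be CAT($\kappa$) at scale $R$, with $\dim X\le n$.*

1. *$X$ is a strong deformation retract of $\mathrm{VR}^m_\le(X;r)$ for $0<r<R$, and of $\mathrm{VR}^m_<(X;r)$ for $0<r\le R$.*
2. *For $0<r<R$ there is $\varepsilon_0=\varepsilon_0(n,r,R)>0$ such that, for every metric space $Z$ with $d_{GH}(X,Z)<\varepsilon_0$, each of*
$$\mathrm{VR}^m_<(Z;r),\quad\mathrm{VR}^m_\le(Z;r),\quad|\mathrm{VR}_<(Z;r)|,\quad|\mathrm{VR}_\le(Z;r)|$$
*is homotopy equivalent to $X$.*

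**Theorem C.** *Let $M$ be a complete connected Riemannian $n$-manifold with $\sec\le\kappa$, where $\kappa\ge0$, and with injectivity radius at least $\iota\in(0,\infty)$. Then both conclusions of Theorem B hold for $M$ with*
$$R=\min\{2\iota/3,\ \zeta_n/\sqrt\kappa\}.\tag{2}$$
*This is optimal. For every $n\ge1$, $\kappa\ge0$ and $\iota\le\pi/\sqrt\kappa$, there is a closed manifold $M$ satisfying the hypotheses for which $M\to\mathrm{VR}^m(M;r)$ is not a homotopy equivalence for any $r>R$, in either convention.*

Both terms of (2) are strictly larger than those of (1). No lower curvature bound or compactness is assumed. We do not try to improve the explicit values of $\varepsilon_0$ given in [Ma, KMT, OW] at their smaller scales. Section 7 also derives a sharp lower bound for the filling radius.

The main new tool is a continuous way of discarding the light outliers of a measure (Lemma 1). It was suggested by Michael's theorem on semicontinuous set-valued maps [Mi], but our construction is explicit. Straight-line homotopies and centres of mass are used as in [AAF]. The idea of decreasing diameters by means of Jung's theorem goes back to Katz's work on round spheres; see [Ka, MW].

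## 2. Trimming a measure

By Kantorovich–Rubinstein duality,
$$W(\mu,\nu)=\sup\Big\{\int f\,d(\mu-\nu):f\text{ is 1-Lipschitz}\Big\}.$$
So $P(Z)$ is a convex subset of a normed space, and straight-line homotopies between continuous maps into $P(Z)$ are continuous. The map $\mu\mapsto\int f\,d\mu$ is continuous for bounded continuous $f$ [AAF, Lemma 5.2]. For finite $F\subset Z$, the subspace $P(F)$ is a simplex with its usual topology.

Straight-line homotopies also work in complexes. Suppose $f_0,f_1\colon|K|\to|L|$ are continuous and $\operatorname{supp}f_0(z)\cup\operatorname{supp}f_1(z)\in L$ for all $z$. Then the straight-line homotopy is continuous into $|L|$, because on each closed simplex of $K$ it takes place in a finite subcomplex of $L$.

Call a continuous map into $P(Z)$ *tame* if every point has a neighbourhood that is mapped into $P(F)$ for some finite $F$. A tame map with values in $L^m$ is continuous as a map into $|L|$. Composing a tame map with the push-forward $\alpha_\#$ by any function $\alpha$ gives a tame map.

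We use standard facts about paracompactness and ANRs, for which see [S].

**Lemma 1.** *For every metric space $Z$ there is a continuous map $P(Z)\times[0,\frac12]\to P(Z)$, $(\mu,\varepsilon)\mapsto s_\varepsilon(\mu)$, with the following properties.*

*(a) $s_0=\mathrm{id}$ and $\operatorname{supp}s_\varepsilon(\mu)\subset\operatorname{supp}\mu$.*

*(b) Given $\mu$, an open set $U\supset\operatorname{supp}\mu$ and $\varepsilon_1\in(0,\frac12]$, there is a neighbourhood $N$ of $\mu$ such that $\operatorname{supp}s_\varepsilon(\nu)\subset U$ for all $\nu\in N$ and $\varepsilon\ge\varepsilon_1$.*

*Proof.* For integers $k\ge1$ and reals $\ell>0$ put
$$m_k(\mu,x)=\int\big(\tfrac1k-d(x,y)\big)_+\,d\mu(y),\qquad
\Phi_k(\mu,\ell)=\int\Big(1-\frac{m_k(\mu,x)}\ell\Big)_+d\mu(x).$$
The function $m_k$ is 1-Lipschitz in each variable, so $\Phi_k$ is jointly continuous. Also $m_k(\mu,\cdot)>0$ on $\operatorname{supp}\mu$. Hence $\Phi_k(\mu,\cdot)$ vanishes for small $\ell$, is strictly increasing where it is positive, and tends to $1$.

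For $\varepsilon>0$ there is therefore a unique $\ell_k(\mu,\varepsilon)>0$ with
$$\Phi_k(\mu,\ell_k(\mu,\varepsilon))=2^{-k-1}\varepsilon .$$
By strict monotonicity, $\ell_k$ is continuous in $(\mu,\varepsilon)$ and increasing in $\varepsilon$. Define
$$w_{\mu,\varepsilon}(x)=\Big(1-2\sum_{k\ge1}\Big(1-\frac{m_k(\mu,x)}{\ell_k(\mu,\varepsilon)}\Big)_+\Big)_+ .$$
Then $0\le w_{\mu,\varepsilon}\le1$ and $\int w_{\mu,\varepsilon}\,d\mu\ge1-\varepsilon$. Set
$$s_\varepsilon(\mu)=\frac{w_{\mu,\varepsilon}\,\mu}{\int w_{\mu,\varepsilon}\,d\mu},\qquad s_0(\mu)=\mu .$$
Property (a) is clear.

*Property (b).* Choose $k$ such that $U$ contains the open $1/k$-neighbourhood of $\operatorname{supp}\mu$. The set
$$N=\{\nu:W(\mu,\nu)<\tfrac12\ell_k(\nu,\varepsilon_1)\}$$
is open and contains $\mu$. If $d(x,\operatorname{supp}\mu)\ge1/k$, then $m_k(\mu,x)=0$. So for $\nu\in N$ and $\varepsilon\ge\varepsilon_1$,
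$$m_k(\nu,x)\le W(\mu,\nu)<\tfrac12\ell_k(\nu,\varepsilon).$$
The $k$th summand alone now forces $w_{\nu,\varepsilon}(x)=0$.

*Continuity at $(\mu,\varepsilon)$ with $\varepsilon>0$.* Fix $x_0\in\operatorname{supp}\mu$, and let $\mathcal F$ be the set of 1-Lipschitz functions vanishing at $x_0$. Define $w^q$ like $w$, but summing only over $k\le q$, where $q\ge1$. Then
$$\int|w_{\nu,\varepsilon'}-w^q_{\nu,\varepsilon'}|\,d\nu\le2^{-q}.\tag{3}$$
Let $B$ be the 1-neighbourhood of $\operatorname{supp}\mu$. By the previous paragraph with $k=1$, the functions $w_{\nu,\varepsilon'}$ and all $w^q_{\nu,\varepsilon'}$ vanish outside $B$ when $(\nu,\varepsilon')$ is near $(\mu,\varepsilon)$. The family $\mathcal F$ is uniformly bounded on $B$.

Fix $q$. As $(\nu,\varepsilon')\to(\mu,\varepsilon)$, we have $w^q_{\nu,\varepsilon'}\to w^q_{\mu,\varepsilon}$ uniformly. The functions $fw^q_{\mu,\varepsilon}$, for $f\in\mathcal F\cup\{1\}$, have a common Lipschitz constant. Hence
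$$\int fw^q_{\nu,\varepsilon'}\,d\nu\to\int fw^q_{\mu,\varepsilon}\,d\mu\quad\text{uniformly in }f\in\mathcal F\cup\{1\}.$$
By (3), the same holds with $w$ in place of $w^q$. Duality gives $s_{\varepsilon'}(\nu)\to s_\varepsilon(\mu)$.

*Continuity at $(\mu,0)$.* The density $u$ of $s_\varepsilon(\nu)$ with respect to $\nu$ satisfies $|u-1|\le1$ and $\int|u-1|\,d\nu\le2\varepsilon$. Let $D=\operatorname{diam}\operatorname{supp}\mu$. Every $f\in\mathcal F$ satisfies $|f(x)|\le D+d(x,\operatorname{supp}\mu)$. Therefore
$$W(s_\varepsilon(\nu),\nu)\le2\varepsilon D+W(\mu,\nu),$$
which tends to $0$ as $(\nu,\varepsilon)\to(\mu,0)$. ∎

Write $s=s_{1/2}$. By (a), $s$ fixes Dirac masses and maps every closed simplex continuously into itself. So for every complex $K$ on $Z$, it is a continuous self-map of both $K^m$ and $|K|$. In both spaces it is straight-line homotopic to the identity.

## 3. Proof of Theorem A

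Let $Y=K^m$.

**Homotopy equivalence.** For each $\mu\in Y$ choose a member $U_\mu\supset\operatorname{supp}\mu$ of the cover. Lemma 1(b) gives an open neighbourhood $N_\mu$ of $\mu$ in $Y$ with $\operatorname{supp}s(\nu)\subset U_\mu$ for $\nu\in N_\mu$.

Since $Y$ is paracompact, it has a locally finite cover by nonempty open sets $V_i$ such that, for each $\nu$, the union of the $V_i$ containing $\nu$ lies in a single $N_\mu$. Take a subordinate partition of unity $(\varphi_i)$. Choose $\nu_i\in V_i$ and $x_i\in\operatorname{supp}s(\nu_i)$, and put
$$g(\nu)=\sum_i\varphi_i(\nu)\,\delta_{x_i}.$$
For each $\nu$, the set $\operatorname{supp}s(\nu)\cup\operatorname{supp}g(\nu)$ lies in a single $U_\mu$, so it is a simplex of $K$. The map $g$ is tame, hence continuous as a map $Y\to|K|$. Straight-line homotopies give
$$\mathrm{id}_Y\simeq s\simeq jg,\qquad\mathrm{id}_{|K|}\simeq s\simeq gj .$$

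**ANR property.** Let $A$ be a closed subset of a metric space $T$, and let $f\colon A\to Y$ be continuous. We extend $f$ to a neighbourhood of $A$. By Dugundji's theorem, $f$ extends to a continuous map $F$ from $T$ into the convex set $P(Z)$.

By Lemma 1(b), for each $k\ge1$ there is an open set $O_k\supset A$ such that
$$s_\varepsilon(F(z))\in Y\quad\text{for }z\in O_k,\ 2^{-k-2}\le\varepsilon\le\tfrac12 .$$
Shrinking these sets, we may assume $\bigcap_kO_k=A$. Choose continuous functions $u_k\colon T\to[0,1]$ equal to $0$ on $A$ and to $1$ off $O_k$. Put $e=\sum_{k\ge1}2^{-k-1}u_k$.

The map $z\mapsto s_{e(z)}(F(z))$ is continuous and equals $f$ on $A$. If $z\in O_1\setminus A$, then $z\in O_k\setminus O_{k+1}$ for some $k$. Thus $e(z)\ge2^{-k-2}$, and the image of $z$ lies in $Y$. So $f$ extends to a map $O_1\to Y$. ∎

## 4. From finite sets to deformations

**Definition.** Let $0<\delta<t$. A metric space $Z$ is *$(t,\delta)$-shrinkable* if one can choose, for every nonempty finite $\sigma\subset Z$ of diameter $\le t+\delta$, a map $p_\sigma\colon\sigma\to Z$ such that

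- (S1) $d(p_\sigma x,y)\le t-\delta$ for $x,y\in\sigma$;
- (S2) $d(p_\sigma x,p_{\sigma'}y)\le t-\delta$ for $x,y\in\sigma\cap\sigma'$.

The *displacement* is at most $\eta$ if always $d(x,p_\sigma x)\le\eta$.

No continuity in $\sigma$ is required. Trimming supplies it.

**Lemma 2.** *Let $Z$ be $(t,\delta)$-shrinkable and let $Y=\mathrm{VR}^m_\le(Z;t)$. There are tame maps $g,h\colon Y\to P(Z)$ such that, for every $\nu\in Y$:*

*(i) every point of $\operatorname{supp}g(\nu)$ is within $\delta/2$ of $\operatorname{supp}s(\nu)$;*

*(ii) $\operatorname{diam}\operatorname{supp}h(\nu)\le t-\delta$;*

*(iii) $d(p,y)<t$ for all $p\in\operatorname{supp}h(\nu)$ and $y\in\operatorname{supp}s(\nu)$;*

*(iv) if the displacement is at most $\eta$, every point of $\operatorname{supp}h(\nu)$ is within $\eta+\delta/2$ of $\operatorname{supp}s(\nu)$.*

*Proof.* Take a partition of unity $(\psi_i)$ on $Z$ whose closed supports $C_i$ are nonempty, have diameter $\le\delta/2$, and form a locally finite family. Choose $z_i\in C_i$ and put
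$$g(\nu)=\sum_i\Big(\int\psi_i\,ds(\nu)\Big)\delta_{z_i}.$$
This satisfies (i).

For $\mu\in Y$, let $J_\mu$ be the finite set of indices $i$ with $C_i\cap\operatorname{supp}\mu\ne\emptyset$. Put
$$\sigma_\mu=\operatorname{supp}\mu\cup\{z_i:i\in J_\mu\},\qquad
U_\mu=\{y:d(y,\operatorname{supp}\mu)<\delta\}\setminus\bigcup_{i\notin J_\mu}C_i .$$
Then $\operatorname{diam}\sigma_\mu\le t+\delta$, and $U_\mu$ is an open neighbourhood of $\operatorname{supp}\mu$. Lemma 1(b) gives an open neighbourhood $N_\mu$ of $\mu$ in $Y$ on which $\operatorname{supp}s(\nu)\subset U_\mu$. On $N_\mu$, the map $g$ takes values in $P(\sigma_\mu)$ and has continuous coefficients. So $g$ is tame.

Take a locally finite partition of unity $(\varphi_\mu)$ on $Y$ subordinate to $(N_\mu)$, and define the tame map
$$h(\nu)=\sum_\mu\varphi_\mu(\nu)\,(p_{\sigma_\mu})_\#\,g(\nu).$$
Every point of $\operatorname{supp}h(\nu)$ has the form $p_{\sigma_\mu}x$, with $\nu\in N_\mu$ and $x\in\operatorname{supp}g(\nu)$. This gives (iv). All these sets $\sigma_\mu$ contain $\operatorname{supp}g(\nu)$, so (S2) gives (ii). Every $y\in\operatorname{supp}s(\nu)$ has distance $<\delta$ from each of them, so (S1) gives (iii). ∎

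## 5. An upper curvature bound implies shrinkability

The CAT($\kappa$) inequality for a triangle implies the CAT($\kappa'$) inequality for $\kappa'\ge\kappa$, provided the perimeter is less than $2\pi/\sqrt{\kappa'}$. In Theorem B we may therefore increase $\kappa$ to $(\zeta_n/R)^2$ and rescale, so that
$$\kappa=1,\qquad R=\zeta_n.$$
Call $X$ *$n$-admissible* if it is CAT(1) at scale $\zeta_n$ and $\dim X\le n$. Note that $\pi/2\le\zeta_n\le2\pi/3$ for $n\ge1$. When $n=\infty$, read $n-1=\infty$ and $1/n=0$.

**Proposition 3.** *Let $1\le n\le\infty$, let $I\subset(0,\zeta_n)$ be compact, and let $\eta>0$. There is $\delta\in(0,\eta]$ such that, for every $t\in I$, every $n$-admissible space is $(t,\delta)$-shrinkable with displacement at most $\eta$.*

We prove this together with a Jung theorem.

**Proposition 4.** *Let $0\le n<\infty$. In a complete CAT(1) space of dimension $\le n$, every nonempty finite set of diameter $<\zeta_n$ lies in a closed ball of radius $\rho_n=\arccos\frac1{n+1}$.*

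For the round sphere, Proposition 4 is due to Katz [Ka, Lemma 2]. The CAT(1) Jung theorems in [LS, CL] concern sets already known to have circumradius $<\pi/2$. We need to obtain that bound as a conclusion.

Write $3_n$ and $4_n$ for the two statements in dimension $n$. Statement $4_0$ holds because distinct points of a discrete CAT(1) space are at distance at least $\pi=\zeta_0$. We prove
$$4_{n-1}\Rightarrow3_n,\qquad(4_{n-1}\text{ and }3_n)\Rightarrow4_n .$$
The proof of $3_\infty$ needs no inductive hypothesis.

### Two estimates

Let $X$ be $n$-admissible, and assume $4_{n-1}$ if $n<\infty$. For finite $\sigma\subset X$ put $F_\sigma(p)=\max_{y\in\sigma}d(p,y)$.

**Descent.** *Let $0\le\theta<\zeta_{n-1}$. Put $c=\frac1{2n}$ if $n<\infty$, and $c=\frac12\cos\theta$ if $n=\infty$. Suppose that $0<F_\sigma(p)<\zeta_n$, and that the geodesics from $p$ to the farthest points of $\sigma$ make pairwise angles $\le\theta$. Then there are points $q\ne p$ arbitrarily close to $p$ with*
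$$F_\sigma(q)\le F_\sigma(p)-c\,d(p,q).\tag{4}$$

Indeed, some $v\in\Sigma_pX$ makes an angle of cosine $\ge2c$ with each of these geodesics. For $n<\infty$ this is $4_{n-1}$ applied in $\Sigma_pX$. For $n=\infty$, take the direction of one of the geodesics. Approximate $v$ by the direction of a geodesic $\gamma$ for which all the cosines exceed $c$. The first variation inequality says that the upper right derivative of $d(\gamma(\cdot),y)$ at $0$ is at most $-\cos\angle(\gamma,[p,y])$. Since $\sigma$ is finite, (4) holds for all $q$ on $\gamma$ close to $p$.

**Near-convexity.** *Let $\gamma\colon[0,1]\to X$ be a constant-speed geodesic of length $\le\tau$, and suppose $d(\gamma(0),y)+\tau<\zeta_n$. Then for $\lambda\in[0,1]$,*
$$d(\gamma(\lambda),y)\le(1-\lambda)\,d(\gamma(0),y)+\lambda\,d(\gamma(1),y)+\tau^2.\tag{5}$$

The triangle with vertices $\gamma(0),\gamma(1),y$ has sides $<\zeta_n$, so it suffices to check this on the unit sphere. There the distance $u$ to $y$ stays below $2\pi/3$ along $\gamma$. In arclength it satisfies $u''=(1-u'^2)\cot u\ge-1$, unless $\gamma$ passes through $y$, in which case $u$ is convex. This gives (5).

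### Proof of $3_n$

*Step 1: constants.* The angle of an equilateral spherical triangle of side $t<\zeta_n$ has cosine
$$\frac{\cos t}{1+\cos t}>-\frac1n=\cos\zeta_{n-1}.$$
By compactness of $I$, there are $a_0>0$ and $\theta<\zeta_{n-1}$ such that, for all $t\in I$:

- $[t-a_0,t+a_0]\subset(0,\zeta_n)$;
- every isosceles spherical triangle with legs of length in $[t-a_0,t+a_0]$ and base $\le t+a_0$ has apex angle $\le\theta$.

Let $c\le\frac12$ be the corresponding descent constant. By angle comparison, (4) applies whenever $\operatorname{diam}\sigma\le t+a_0$ and $|F_\sigma(p)-t|\le a_0$.

Choose $a>0$ with $a\le\eta$, $a\le c^3/64$ and $a+2a/c\le a_0$. Set
$$\tau=2a/c,\qquad\lambda=c/2,\qquad\delta=ca/16 .$$
Then
$$\lambda\tau=a,\qquad\lambda a=8\delta,\qquad\tau^2\le\delta,\qquad t+\delta+\tau<\zeta_n .$$
All these constants depend only on $n$, $I$ and $\eta$.

*Step 2: moving one point.* Let $\operatorname{diam}\sigma\le t+\delta$ and $x\in\sigma$. Apply Ekeland's variational principle [E] to $G=\max\{F_\sigma,\,t-a\}$ on the complete space $X$. It gives a point $x'$ with
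$$G(x')+c\,d(x,x')\le G(x),\qquad G(q)>G(x')-c\,d(x',q)\quad\text{for all }q\ne x'.$$
Since $t-a\le G(x')\le G(x)\le t+a$, we have $d(x,x')\le\tau$. If $F_\sigma(x')>t-a$, then $G=F_\sigma$ near $x'$, and (4) contradicts the second inequality. Hence
$$d(x,x')\le\tau,\qquad d(x',y)\le t-a\quad\text{for all }y\in\sigma.\tag{6}$$
Define $p_\sigma x$ to be the point a fraction $\lambda$ of the way along the geodesic from $x$ to $x'$. The displacement is at most $\lambda\tau=a\le\eta$.

*Step 3: the two conditions.* Let $p=p_\sigma x$ and $y\in\sigma$. By (5) and (6),
$$d(p,y)\le(1-\lambda)(t+\delta)+\lambda(t-a)+\tau^2\le t-6\delta .$$
This proves (S1).

Now let $x,y\in\sigma\cap\sigma'$, and let $y'$ be the point given by Step 2 for $(\sigma',y)$. Since $x\in\sigma'$, (6) gives
$$d(p,y')\le d(p,x)+d(x,y')\le a+(t-a)=t.$$
Apply (5) along the geodesic from $y$ to $y'$:
$$d(p,p_{\sigma'}y)\le(1-\lambda)(t-6\delta)+\lambda t+\tau^2\le t-\delta .$$
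This proves (S2). ∎

### Proof of $4_n$ for $1\le n<\infty$

The space is $n$-admissible. Let $\sigma$ be finite with $\operatorname{diam}\sigma<\zeta_n$, and let $\rho=\inf F_\sigma$ be its circumradius.

*Suppose first that $\rho<\pi/2$.* Then the infimum is attained at some point $p$ [BH, II.2.7]. We may assume $\rho>0$. Since (4) cannot hold at a minimum, two farthest points $y,z\in\sigma$ subtend an angle $\ge\zeta_{n-1}$ at $p$. Angle comparison and the spherical law of cosines give
$$-\frac1{n+1}<\cos d(y,z)\le\cos^2\rho-\frac1n\sin^2\rho .$$
This rearranges to $\cos^2\rho>(n+1)^{-2}$. So $\rho<\rho_n$.

*General case.* Choose $\eta>0$ with $\rho_n+\eta<\pi/2$. Apply $3_n$ with $I=[1,\max\{1,\operatorname{diam}\sigma\}]$. Put $\sigma_0=\sigma$. As long as $t=\operatorname{diam}\sigma_i\ge1$, put $\sigma_{i+1}=p_{\sigma_i}(\sigma_i)$, using the maps for this value of $t$.

By (S2), each step lowers the diameter by at least $\delta$. So we reach a set of diameter $<1$, to which the first case applies. If $\sigma_{i+1}$ lies in a ball of radius $\rho_n$, then $\sigma_i$ has circumradius at most $\rho_n+\eta<\pi/2$, and the first case applies to $\sigma_i$ too. Backward induction finishes the proof. ∎

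## 6. Proof of Theorem B

Let $X$ be $n$-admissible, and write $Y_t=\mathrm{VR}^m_\le(X;t)$. The subspace $X$ is closed in $P(X)$, since it is complete. At very small scales we use the usual centre of mass.

**Lemma 5.** *There is a continuous retraction $b\colon Y_{1/100}\to X$ with $d(b(\mu),x)\le2\operatorname{diam}\operatorname{supp}\mu$ for all $x\in\operatorname{supp}\mu$.*

*Proof.* Put $E_\mu(p)=\int d(p,y)^2\,d\mu(y)$ and $D=\operatorname{diam}\operatorname{supp}\mu$. Let $x\in\operatorname{supp}\mu$. If $d(p,x)>2D$, then $E_\mu(p)>D^2\ge E_\mu(x)$. So it suffices to minimise $E_\mu$ on the closed ball $B=\bar B(x,\frac1{10})$, which is complete and convex.

Along a unit-speed spherical geodesic, the distance $u$ to a point satisfies $(u^2)''\ge1$ while $u\le1$. By comparison, the midpoint $m$ of any $p,q\in B$ satisfies
$$E_\mu(m)\le\tfrac12E_\mu(p)+\tfrac12E_\mu(q)-\tfrac18d(p,q)^2 .$$
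Thus minimising sequences are Cauchy, and there is a unique minimiser $b(\mu)$. It lies within $2D$ of $x$, and
$$E_\mu(q)-E_\mu(b(\mu))\ge\tfrac14d(q,b(\mu))^2\quad\text{for }q\in B.$$
If $\nu\in Y_{1/100}$ and $W(\mu,\nu)<\frac1{100}$, then $\operatorname{supp}\nu$ and $b(\nu)$ lie in $B$. Hence
$$\tfrac14d(b(\mu),b(\nu))^2\le2\sup_B|E_\mu-E_\nu|\le W(\mu,\nu).$$
So $b$ is continuous. ∎

### Part 1, closed thickenings

Let $0<r<\zeta_n$ and $r_0=\min\{r/2,\frac1{100}\}$. Take $\delta\le\eta$ from Proposition 3, with $I=[r_0,r]$ and $\eta=r_0/8$. Fix $t\in I$, and take $h$ from Lemma 2. Put
$$A=\{\nu\in Y_t:\operatorname{diam}\operatorname{supp}s(\nu)\ge t/4\}.$$
By Lemma 1(b), the closure of $A$ is disjoint from $X$. Choose a continuous $\chi\colon Y_t\to[0,1]$ equal to $0$ on $X$ and to $1$ on $A$. Consider the straight-line homotopies
$$\mathrm{id}\ \simeq\ s\ \simeq\ (1-\chi)s+\chi h .$$
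They fix $X$ pointwise. They stay in $Y_t$ by Lemma 1(a) and Lemma 2(ii),(iii).

The last map takes values in $Y_{t-\delta}$. On $A$, this is Lemma 2(ii). Off $A$, Lemma 2(iv) bounds the diameter of the support by
$$t/4+2\eta+\delta\le5t/8\le t-\delta .$$

Apply this successively for $t=r,r-\delta,r-2\delta,\dots$. After finitely many steps we have deformed $Y_r$ into $Y_{r_0}$, keeping $X$ fixed. Finish with the straight-line homotopy from $\mu$ to $\delta_{b(\mu)}$, which stays in $Y_{2r_0}\subset Y_r$. The result is a strong deformation retraction of $Y_r$ onto $X$.

### Part 1, open thickenings

Let $0<r\le\zeta_n$ and $Y=\mathrm{VR}^m_<(X;r)$. The support of each $\mu\in Y$ has an open neighbourhood of diameter $<r$. So by Lemma 1(b), $s$ sends every compact subset of $Y$ into some $Y_t$ with $t<r$. By the closed case, every map $(D^k,\partial D^k)\to(Y,X)$ is therefore homotopic, relative to the boundary, to a map into $X$. Thus $X\to Y$ is a weak homotopy equivalence.

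By Theorem A, $Y$ is an ANR. So is $X$, because it is a retract of $\mathrm{VR}^m_<(X;\frac1{100})$. A weak equivalence between ANRs is a homotopy equivalence, and the inclusion of a closed ANR in an ANR is a cofibration. Hence $X$ is a strong deformation retract of $Y$.

Write $L_t=|\mathrm{VR}_<(X;t)|$. Part 1 and Theorem A give:
$$L_t\simeq X,\quad\text{and }L_t\hookrightarrow L_{t'}\text{ is a homotopy equivalence},\qquad0<t\le t'\le\zeta_n.\tag{7}$$

### Part 2

We compare the two spaces through a correspondence, as in [Ma, KMT]. Proposition 3, with $I=\{r\}$ and $\eta=\zeta_n-r$, gives $\varepsilon=\varepsilon(n,r)>0$ such that $X$ is $(r,4\varepsilon)$-shrinkable and $r+4\varepsilon\le\zeta_n$. Put $\varepsilon_0=\varepsilon/2$.

Suppose $d_{GH}(X,Z)<\varepsilon_0$. A correspondence of distortion $<\varepsilon$ gives functions $\alpha\colon X\to Z$ and $\beta\colon Z\to X$. Each changes distances by less than $\varepsilon$, and
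$$|d(\alpha x,z)-d(x,\beta z)|<\varepsilon\quad\text{for all }x\in X,\ z\in Z.\tag{8}$$
The maps $\alpha\circ p_{\beta(\sigma)}\circ\beta$ show that $Z$ is $(r,3\varepsilon)$-shrinkable. Take $g$ and $h$ from Lemma 2 for $Z$.

Let $Y$ be any of the four spaces in the statement. It maps continuously to $\mathrm{VR}^m_\le(Z;r)$, so $g$ and $h$ define tame maps on $Y$. We obtain continuous maps
$$f=\alpha_\#\colon L_{r-\varepsilon}\to Y,\qquad\beta_\#h\colon Y\to L_{r-\varepsilon},\qquad\beta_\#g\colon Y\to L_{r+4\varepsilon}.$$

*A right homotopy inverse.* The straight-line homotopies
$$\mathrm{id}_Y\simeq s\simeq h\simeq(\alpha\beta)_\#h=f\circ\beta_\#h$$
stay in $Y$. For the second, use Lemma 2(ii),(iii). For the third, note that $\operatorname{supp}h(\nu)$ has diameter at most $r-3\varepsilon$, and that $\alpha\beta$ moves points by less than $\varepsilon$, by (8).

*A left homotopy inverse.* Let $\mu\in L_{r-\varepsilon}$. By Lemma 2(i) and (8), every point in the support of $\beta_\#g(f(\mu))$ is within $5\varepsilon/2$ of $\operatorname{supp}\mu$. So $\beta_\#g\circ f$ is straight-line homotopic to the inclusion $L_{r-\varepsilon}\to L_{r+4\varepsilon}$. This inclusion is a homotopy equivalence by (7).

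Thus $f$ has both a left and a right homotopy inverse, and $Y\simeq L_{r-\varepsilon}\simeq X$. ∎

## 7. Proof of Theorem C

**The hypotheses of Theorem B hold.** The geometric dimension of $M$ is $n$. With $R$ as in (2), we have $3R/2\le\min\{\iota,\pi/\sqrt\kappa\}$.

Consider a geodesic triangle of perimeter $<3R$, and let $p$ be a vertex. The whole triangle lies in the normal ball $B(p,3R/2)$. Use exponential coordinates to map this ball to the simply connected space of constant curvature $\kappa$. By Rauch's comparison theorem, this map does not increase lengths. It preserves the lengths of the two sides at $p$ and the angle between them. Hence the angle at $p$ is at most its comparison angle.

Joining a vertex to a point of the opposite side produces two triangles that again have perimeter $<3R$. So Alexandrov's lemma turns the angle comparison into the CAT($\kappa$) inequality for all such triangles, as in [BH, II.1.7]. Thus $M$ is CAT($\kappa$) at scale $R$, and Theorem B applies.

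**Optimality when $R=2\iota/3$.** Take the flat torus $M=(\mathbb R/2\iota\mathbb Z)^n$. Divide a coordinate circle into three arcs of length $R$. For $r>R$, each arc is straight-line homotopic in $\mathrm{VR}^m_<(M;r)$, relative to its endpoints, to the edge joining those endpoints. The three edges bound a 2-simplex. So the inclusion of $M$ into either thickening is not injective on $\pi_1$.

**Optimality when $R=\zeta_n/\sqrt\kappa$.** Rescale to $\kappa=1$ and take $M=S^n$, whose injectivity radius is $\pi\ge\iota$.

For a closed manifold $M$, let $B_t$ be the open $t$-neighbourhood of its Kuratowski embedding in $L^\infty(M)$. The filling radius $\operatorname{FillRad}(M)$ is the infimum of those $t$ for which the fundamental class vanishes in $B_t$. It is positive. We use two published results:

- There are homotopy equivalences $B_t\simeq|\mathrm{VR}_<(M;2t)|$ that commute up to homotopy with the inclusions [LMO, Corollary 4.3].
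- $\operatorname{FillRad}(S^n)=\zeta_n/2$ [Ka].

They show that, for small $t$ and any $r>\zeta_n$, the inclusion $|\mathrm{VR}_<(S^n;t)|\to|\mathrm{VR}_<(S^n;r)|$ is not injective on $H_n$. By Theorems A and B, neither is $S^n\to\mathrm{VR}^m_<(S^n;r)$. The inclusion into $\mathrm{VR}^m_\le(S^n;r)$ factors through this map, so it is not injective on $H_n$ either. ∎

Combining (7) with the same result of [LMO] shows that $B_t\to B_{R/2}$ is a homotopy equivalence for $0<t\le R/2$. So the fundamental class survives in $B_{R/2}$, which proves the following.

**Corollary.** *A closed connected Riemannian $n$-manifold with $\sec\le\kappa$, where $\kappa\ge0$, satisfies*
$$\operatorname{FillRad}(M)\ \ge\ \min\Big\{\frac{\operatorname{inj}M}{3},\ \frac{\zeta_n}{2\sqrt\kappa}\Big\}.$$

This improves the bound $\frac14\min\{\operatorname{inj}M,\pi/\sqrt\kappa\}$ of Cuerno and Guijarro [CG]. By [Ka], equality holds for round spheres and round real projective spaces.
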